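\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ep{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Id{\mathrm{Id}}
\def\BS{\mathrm{BS}}

\title{Random Walks on Abelian-by-Cyclic Groups:\\
Scaling Limit and Moderate Deviations of the Word Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the word length of centered, finitely supported random walks on a class of solvable groups of exponential growth. The class contains the lattices in Sol, the groups $\BS(1,q)$ with $|q|\ge2$, and $\ZZ^d\rtimes_A\ZZ$ for every semisimple matrix $A$ of infinite order. The generating set is arbitrary and need not be related to the walk. We show that the word length is asymptotic to a deterministic function of finitely many Euclidean observables, and that this function does not depend on the step distribution. An invariance principle, a moderate deviation principle at all intermediate scales, and a law of the iterated logarithm with exact constant follow. For instance, simple random walk on $\BS(1,2)$ has mean word length $(\frac{11}{3}+o(1))\sqrt{n/\pi}$. The proofs combine an averaging argument for the digits of the walk with two cell problems and a Poisson equation.
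\end{abstract}

\noindent\textbf{MSC:} Primary 60B15; secondary 60F10, 60F17, 20F65.

\noindent\textbf{Keywords:} solvable group; word length; moderate deviation principle; invariance principle; cell problem.

\tableofcontents

\section{Introduction}

The distance $|X_n|_S$ of a random walk from its starting point, measured in a word metric, is the most basic observable of a random walk on a finitely generated group. Its limit law describes the typical behavior of the walk. The moderate deviation principle (MDP) describes the scales between typical fluctuations and linear displacement, and it governs the constant in the law of the iterated logarithm (LIL). Much is known about these questions in two settings. In negative curvature, central limit theorems were proved by Benoist and Quint \cite{BQ} and by Mathieu and Sisto \cite{MS}. For nilpotent groups we refer to \cite{BB} and its bibliography for limit laws, and to \cite{BC,CD} for the MDP and the LIL. Moderate deviations for more general isometric actions appear among the open directions listed by Corso \cite{Co}.

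For solvable groups of exponential growth, most results concern orders of magnitude. Revelle \cite{Re} found the rate of escape and proved laws of the iterated logarithm for certain walks on wreath products, Baumslag--Solitar groups and a lattice in Sol. Thompson \cite{Th} obtained
\begin{equation}\label{old}
\EE|X_n|_S\asymp\sqrt n,\qquad 0<\limsup_{n\to\infty}\frac{|X_n|_S}{\sqrt{n\log\log n}}<\infty
\end{equation}
for classes of walks on polycyclic and abelian-by-cyclic groups. Lee and Peres \cite{LP} proved a universal diffusive lower bound. Recently, Brieussel, Tessera and Zheng \cite{BTZ} established the estimate
\begin{equation}\label{btz}
\PP\Big(\max_{k\le n}|X_k|_S\ge x\sqrt n\Big)\le Ce^{-cx^2}
\end{equation}
for all centered finitely supported walks on finitely generated solvable groups of finite Pr\"ufer rank. These statements are invariant under quasi-isometry. They do not decide whether $|X_n|_S/\sqrt n$ converges in law, or even whether $\EE|X_n|_S/\sqrt n$ has a limit.

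Sharp results are available in cases where the metric has an explicit description. Bertacchi \cite{Be} treated Diestel--Leader graphs, which include particular Cayley graphs of lamplighter groups. Erschler and Zheng \cite{EZ} studied the normalized distance on wreath products. Central limit theorems for Brownian motion were proved by Brofferio, Salvatori and Woess \cite{BSW} on Sol, and by Bendikov, Saloff-Coste, Salvatori and Woess \cite{BSSW} on treebolic space. The last two results do not transfer to the lattices acting on these spaces. A continuous geodesic essentially pays only for vertical travel. A word must also pay for a digit at every height that it passes, and this second cost has the same order as the first. It depends on the generating set and on the carries between digits. We know of no earlier limit law or MDP for the word length of a centered walk on a lattice in Sol or on $\BS(1,q)$, $|q|\geq 2$.

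In this paper we settle both questions for a class of groups $\Gamma=M\rtimes\ZZ$ containing these examples, and for all finite generating sets. Let $H_n$ be the $\ZZ$-coordinate of the walk and $R_n$ the length of its range. Let $\xi_n$ be the component of the $M$-coordinate in the directions that are neither expanded nor contracted. Theorem \ref{t1} states that
\[
|X_n|_S=(1+o(1))\,F(R_n,H_n,\xi_n),
\]
with an error probability that is exponentially small in the spatial scale. The function $F$ depends on $\Gamma$ and $S$, but not on the walk. Theorem \ref{t2} derives the functional limit law, the MDP for all $\sqrt n\ll a_n\ll n$, and the exact LIL. For our groups, this replaces both parts of \eqref{old} by limits and identifies the exact Gaussian exponent in \eqref{btz} in the range $1\ll x\ll\sqrt n$.

Let us explain the difficulties and the method. No formula for $|\cdot|_S$ is available for general $S$. In addition, near the ballistic end of the moderate range the number of visits to a typical height diverges arbitrarily slowly, so we cannot ask that all digits be well mixed. We regard the walk as a two-scale system, with $(H_n,\xi_n)$ as the slow variable and the digits as the fast one. The key observation is that a bounded amount of independent noise at regularly spaced heights makes the \emph{mean} word length almost insensitive to the digits already present (Proposition \ref{smooth}). Indeed, the noise absorbs a shift by a block of digits, except for a large multiple of that block occurring with small probability, and large multiples are cheap because of distortion. Subadditivity then produces two cell functions, one for the heights that a geodesic crosses and one for the heights from which it must return. Finally, recurrence of $H_n$ shows that the walk supplies the required noise at most heights.

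Several ingredients are borrowed. Subadditive cell problems and the choice of good cutting levels are standard in homogenization; see \cite{DM}. Lemma \ref{normal} is a variant of Thompson's toppling lemmas \cite{Th}, proved by rounding so as to control the neutral directions. The use of a Poisson equation to remove a fast variable goes back to Gordin and Lif\v sic \cite{GL}; see Hong, Li and Li \cite{HLL} for its use at the moderate deviation scale in slow-fast systems.

Section \ref{sec2} contains the assumptions and the statements. Section \ref{sec3} gives the deterministic estimates and constructs the noise. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sec4} and \ref{sec5}. Two auxiliary arguments are placed in the Appendix.

The letters $C,c$ stand for positive constants depending only on $\Gamma$, $S$ and choices fixed once and for all. Primed constants may also depend on the step distribution, on $\ep$, and on the smoothing of Definition \ref{defsm}. Their values can differ between occurrences.

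\section{Definitions and main results}\label{sec2}

\subsection{Definitions and main assumptions}

Let $M$ be a finitely generated $\ZZ[t^{\pm1}]$-module, and let $\Gamma=M\rtimes\ZZ$ have the product
\[
(u,m)(v,k)=(u+t^mv,m+k).
\]
Every finitely generated group with an abelian normal subgroup of infinite cyclic quotient has this form. We identify $u\in M$ with $(u,0)$. Fix a finite symmetric generating set $S$, with word length $|\cdot|_S$. Let $\mu$ be a probability measure on $\Gamma$ and put $V:=M\otimes_\ZZ\RR$. We impose the following conditions.

\begin{enumerate}
\item[$(\mathbf{A1})$] The space $V$ has finite dimension, and the eigenvalues of modulus one of $t$ on $V$ are semisimple.
\item[$(\mathbf{A2})$] The group $\Gamma$ has exponential growth.
\item[$(\mathbf{A3})$] The support of $\mu$ is finite and generates $\Gamma$ as a semigroup. Every homomorphism $\Gamma\to\RR$ has $\mu$-mean zero.
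\end{enumerate}

\begin{remark}
(i) Conditions $(\mathbf{A1})$ and $(\mathbf{A2})$ hold for $\ZZ^d\rtimes_A\ZZ$ when $A\in GL_d(\ZZ)$ is diagonalizable over $\mathbb C$ and has infinite order. This includes the lattices in Sol, and also non-hyperbolic examples such as companion matrices of Salem numbers. They hold for $\BS(1,q)$ with $|q|\ge2$, and for $K\wr\ZZ$ with $K$ finite, abelian and nontrivial. They are preserved by taking a direct product with $\ZZ^k$.

(ii) Condition $(\mathbf{A3})$ holds for every symmetric measure with finite generating support. Aperiodicity is not required.
\end{remark}

Write $V=V^+\oplus V^0\oplus V^-$ according as the eigenvalues of $t$ have modulus greater than, equal to, or less than one. Fix a Euclidean norm on $V$ for which $t$ is an isometry of $V^0$. Let $\pi:M\to V^0$ be the natural map to $V$ followed by the projection onto $V^0$. For independent $g_i$ with law $\mu$, set
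\[
X_n=g_1\cdots g_n=(U_n,H_n),\qquad \xi_n=\pi U_n,\qquad R_n=\max_{0\le k\le n}H_k-\min_{0\le k\le n}H_k .
\]

\begin{definition}
Random variables $Y_n$ in a Polish space satisfy the large deviation principle (LDP) with speed $b_n\to\infty$ and good rate function $\mathcal J$ if $\mathcal J$ has compact sublevel sets and, for every Borel set $B$,
\[
-\inf_{B^\circ}\mathcal J\le\liminf_{n\to\infty}\frac{\log\PP(Y_n\in B)}{b_n}\le\limsup_{n\to\infty}\frac{\log\PP(Y_n\in B)}{b_n}\le-\inf_{\overline B}\mathcal J.
\]
\end{definition}

\subsection{The effective covariance}\label{cov}

Let $T=\Id\oplus t$, an orthogonal map of $\RR\times V^0$. Put $Z(u,m)=(m,\pi u)$ and $Z_n=Z(X_n)$, so that
\[
Z_{n+1}-Z_n=T^{H_n}Z(g_{n+1}).
\]
The orthogonal projection of $Z$ onto $\ker(T-\Id)$ is a homomorphism. Hence $\EE Z_1\perp\ker(T-\Id)$ by $(\mathbf{A3})$. The possible values of $H_1$ generate $\ZZ$, so
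\begin{equation}\label{phi}
\EE\lambda^{H_1}\ne1\qquad\text{if }|\lambda|=1,\ \lambda\ne1 .
\end{equation}
Therefore the Poisson equation
\begin{equation}\label{PE}
(\Id-\EE T^{H_1})w=\EE Z_1
\end{equation}
has a unique solution $w\perp\ker(T-\Id)$. The vector $\chi=Z_1+T^{H_1}w-w$ is centered. We define
\begin{equation}\label{Sigma}
\Sigma(j):=T^j\,\EE[\chi\chi^*]\,T^{-j},\qquad \Sigma:=\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\Sigma(j).
\end{equation}
Lemma \ref{slow} will show that $\Sigma$ is positive definite.

\subsection{Main results}

A function is called sublinear if it is subadditive and positively homogeneous of degree one.

\begin{theorem}\label{t1}
Assume $(\mathbf{A1})$ and $(\mathbf{A2})$. There are a norm $N$ on $\RR\times V^0$ and a continuous sublinear function $N^\circ$ on $[0,\infty)\times V^0$, positive away from the origin, with the following property. Put
\begin{equation}\label{F}
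F(\rho,h,\xi):=\min_{\zeta\in V^0}\big\{N(h,\xi-\zeta)+N^\circ(\rho-|h|,\zeta)\big\},\qquad \rho\ge|h| .
\end{equation}
For every $\mu$ satisfying $(\mathbf{A3})$ and every $\ep>0$, there are $c',L_0>0$ such that
\begin{equation}\label{main}
\PP\Big(R_n+|\xi_n|\le L,\ \big||X_n|_S-F(R_n,H_n,\xi_n)\big|>\ep L\Big)\le e^{-c'L}
\end{equation}
for all $L\ge L_0$ and $n\le L^3$. Moreover, $|X_n|_S/F(R_n,H_n,\xi_n)\to1$ almost surely.
\end{theorem}

The functions $N$ and $N^\circ$ are given by the cell problems of Proposition \ref{cell}. For a continuous path $\gamma=(\gamma^1,\gamma^2):[0,1]\to\RR\times V^0$ starting at zero, put
\[
\Phi(\gamma)(s):=F\Big(\max_{[0,s]}\gamma^1-\min_{[0,s]}\gamma^1,\gamma^1_s,\gamma^2_s\Big),\qquad
\mathcal I(\gamma):=\frac12\int_0^1|\Sigma^{-1/2}\dot\gamma_s|^2ds,
\]
with $\mathcal I(\gamma)=\infty$ unless $\gamma$ is absolutely continuous. Let $\Lambda_n\in C([0,1])$ be the linear interpolation of $k/n\mapsto|X_k|_S$, and let
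\[
\kappa:=\max_{|v|=1}N(\Sigma^{1/2}v).
\]

\begin{theorem}\label{t2}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$.

{\rm(i)} The processes $\Lambda_n/\sqrt n$ converge in law in $C([0,1])$ to $\Phi(\Sigma^{1/2}B)$, where $B$ is a standard Brownian motion in $\RR\times V^0$. All moments of $|X_n|_S/\sqrt n$ converge to those of $\Phi(\Sigma^{1/2}B)(1)$.

{\rm(ii)} Let $a_n/\sqrt n\to\infty$ and $a_n/n\to0$. Then $\Lambda_n/a_n$ satisfies the LDP in $C([0,1])$ with speed $a_n^2/n$ and good rate function
\[
\mathcal J(\varphi)=\inf\{\mathcal I(\gamma):\Phi(\gamma)=\varphi\}.
\]
Both $|X_n|_S/a_n$ and $\max_{k\le n}|X_k|_S/a_n$ satisfy the LDP in $[0,\infty)$ with that speed and rate function $x^2/(2\kappa^2)$.

{\rm(iii)} Almost surely,
\[
\limsup_{n\to\infty}\frac{|X_n|_S}{\sqrt{2n\log\log n}}=\kappa .
\]
\end{theorem}

For lattices in Sol and for $\BS(1,q)$ we have $V^0=0$, and the generating set enters through only two numbers.

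\begin{corollary}\label{cor}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$ and $V^0=0$, so that $\Sigma=\EE H_1^2$. Put $c_1=N(1)$ and $c_2=N^\circ(1)$. Then $\kappa=c_1\sqrt\Sigma$, and
\[
\frac{|X_n|_S}{\sqrt{\Sigma n}}\Rightarrow c_1|B_1|+c_2\Big(\max_{[0,1]}B-\min_{[0,1]}B-|B_1|\Big),\qquad
\EE|X_n|_S\sim(c_1+c_2)\sqrt{\frac{2\Sigma n}{\pi}} .
\]
For $\BS(1,2)$ with its standard generators, $c_1=4/3$ and $c_2=7/3$. In particular, its simple random walk satisfies
\[
\EE|X_n|_S\sim\frac{11}3\sqrt{\frac n\pi},\qquad
\log\PP(|X_n|_S\ge a_n)\sim-\frac{9a_n^2}{16n},\qquad
\limsup_{n\to\infty}\frac{|X_n|_S}{\sqrt{n\log\log n}}=\frac43\quad\text{a.s.},
\]
where $a_n$ is as in Theorem \ref{t2}{\rm(ii)}.
\end{corollary}

\section{Preliminaries}\label{sec3}

\subsection{Strings and paths}

Fix module generators $e_1,\dots,e_d$ of $M$ whose images span $V$ and which include the $M$-coordinates of all elements of $S$. A \emph{string} is a finitely supported map $f:\ZZ\to\ZZ^d$. We call $f_j$ its digit at level $j$. Its \emph{value} and \emph{weight} are
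\[
[f]=\sum_{j,i}f_j^i\,t^je_i\in M,\qquad \|f\|=\sum_{j,i}|f_j^i|.
\]
Note that $|\pi[f]|\le C\|f\|$. A \emph{relation} is a string of value zero. We also use real strings, whose values are taken in $V$.

Intervals $I=[a,b]$ have integer endpoints. We write $|I|=b-a$ and $I^s=[a-s,b+s]$. For $y\in M$ define
\[
\Delta_I(y):=\min\big\{s+\log(2+\|f\|):\ s\in\ZZ_{\ge0},\ [f]=y,\ \operatorname{supp}f\subset I^s\big\}.
\]
This quantity is subadditive in $y$ and at least $\log2$. We abbreviate $\Delta_{[j,j]}$ to $\Delta_j$.

A \emph{path} of length $n$ consists of a starting level $x\in\ZZ$ and a word $s_1\cdots s_n$ in $S$. If $s_1\cdots s_i=(u_i,m_i)$, its successive levels are $x+m_i$, and its \emph{load} is $t^xu_n$. A step $(v,k)\in S$ taken from level $j$ contributes $t^jv$ to the load. Thus the load is the value of a string of weight at most $n$, supported on the levels from which steps are taken. Since $M$ is abelian, the order of these contributions is irrelevant. A \emph{vertical move} by $k$ levels is a path of length at most $C|k|$ representing $(0,k)$. It has load zero.

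A \emph{shape} is a triple $\sigma=(x,x',I)$ with $x,x'\in I=[a,b]$. It is a \emph{loop} if $x=x'$, and a \emph{crossing} if $\{x,x'\}=\{a,b\}$. The distance $\dist(\sigma,\tilde\sigma)$ is the $\ell^1$ distance between the quadruples $(x,x',a,b)$. A path \emph{covers} $I$ if its lowest level is at most $a$ and its highest level is at least $b$. Let
\[
\ell_\sigma(u):=\text{the least length of a path from $x$ to $x'$ that covers $I$ and has load $u$.}
\]
A path covering $I$ comes within distance $C$ of every point of $I$. By inserting vertical moves and a shortest word for $v$, we obtain
\begin{align}
|\ell_\sigma(u+t^jv)-\ell_\sigma(u)|&\le|v|_S+C\qquad(j\in I),\label{P1}\\
|\ell_\sigma(u)-\ell_{\tilde\sigma}(u)|&\le C\dist(\sigma,\tilde\sigma).\label{P2}
\end{align}
Since $t$ is an isometry of $V^0$, we also have
\begin{equation}\label{P3}
\ell_\sigma(u)\ge c(|I|+|\pi u|).
\end{equation}

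\subsection{A priori estimates}

The first lemma produces bounded digits whose neutral partial sums are also bounded.

\begin{lemma}\label{normal}
There is a constant $C_1$ such that, for every $I=[a,b]$, every $y\in M$ is the value of a string $f$ with the following properties:

{\rm(i)} $f$ is supported in $I^s$ for some $s\le C_1\Delta_I(y)$;

{\rm(ii)} $|f_j|\le C_1$ for $j\ne a$, and $|f_a|\le C_1(1+|\pi y|)$;

{\rm(iii)} $|\pi[f\mathbf 1_J]|\le C_1$ for every interval $J$ not containing $a$.
\end{lemma}

\begin{proof}
The images of the $e_i$ span $M\otimes\mathbb Q$, and an element with zero image there is torsion. So, for some integer $q\ge1$, each $q\,te_i$ is an integer combination of $e_1,\dots,e_d$ in $M$. This gives $d$ relations supported on $\{0,1\}$. Add finitely many relations supported on $\{0\}$ that span the kernel of $\RR^d\to V$. Call these relations and their translates \emph{basic}. By eliminating levels from the top down, we can write any real string of value zero, supported in an interval, as a real combination of basic relations supported in that interval.

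Let $(s_0,g)$ attain the minimum defining $\Delta_I(y)$, and let $y^\pm$ be the components of $y$ in $V^\pm$. For $s=s_0+\lceil C\log(2+\|g\|)\rceil$, exponential contraction gives
\[
|t^{-(b+s)}y^+|\le1,\qquad |t^{-(a-s)}y^-|\le1 .
\]
Hence there is a real string $g'$ with the same value in $V$ as $g$, supported on $\{a-s,a,b+s\}$, whose three digits are bounded by $C$, $C|\pi y|$ and $C$. Write $g-g'=\sum_\alpha\theta_\alpha\varrho_\alpha$, with distinct basic relations $\varrho_\alpha$ supported in $I^s$. Then
\[
f:=g-\sum_\alpha\lfloor\theta_\alpha\rfloor\varrho_\alpha=g'+\sum_\alpha(\theta_\alpha-\lfloor\theta_\alpha\rfloor)\varrho_\alpha
\]
is an integer string of value $y$. Only boundedly many basic relations meet a given level, which proves (i) and (ii). For (iii), the relations supported inside $J$ contribute zero, and only boundedly many straddle an end of $J$. The string $g'\mathbf 1_J$ has bounded weight.
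\end{proof}

Sweeping through $I^s$ and writing the digits of $f$ gives, for every shape $\sigma$ with interval $I$,
\begin{equation}\label{sweep}
\ell_\sigma(y)\le C\big(|I|+|\pi y|+\Delta_I(y)\big),\qquad |y|_S\le C\big(|\pi y|+\Delta_0(y)\big).
\end{equation}
Together with \eqref{P1}, this yields
\begin{equation}\label{local}
|\ell_\sigma(u+y)-\ell_\sigma(u)|\le C\big(|\pi y|+\Delta_j(y)\big)\qquad(j\in I).
\end{equation}
The second lemma controls carries across a level.

\begin{lemma}\label{overlap}
Let $p\le p'$ and $K\ge1$. Suppose that $y$ is the value both of a string supported in $(-\infty,p']$ and of a string supported in $[p,\infty)$, each of weight at most $K$. Then $y$ is the value of a string of weight at most $CK$ supported in $[p,p'+C]$.
\end{lemma}

\begin{proof}
Subtract the part of the first string lying in $[p,p']$ from both strings, and translate. It then suffices to treat $y=[g^-]=[g^+]$, where $g^-$ and $g^+$ have weight at most $2K$ and are supported in $(-\infty,0)$ and $[0,\infty)$, respectively.

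The ring $\ZZ[t^{\pm1}]$ is Noetherian, so the module of all relations has finitely many generators. We may take them supported in some $[0,k_0]$. Express $g^--g^+$ as an integer combination of their translates. Let $\varrho^-$ collect the translates by negative amounts, and let $\varrho^+$ collect the others. The string $g^--\varrho^-=g^++\varrho^+$ is supported in $[0,k_0]$. Thus $y$ belongs to the abelian group $M_*$ generated by the $t^je_i$ with $0\le j\le k_0$.

The image of $y$ in $V$ has norm at most $CK$: use $g^-$ for the components in $V^+$ and $V^0$, and $g^+$ for the component in $V^-$. The group $M_*$ is finitely generated, and $M_*\otimes\RR\to V$ is injective because $\RR$ is flat over $\ZZ$. Hence the length of $y$ in the given generators of $M_*$ is at most $CK$.
\end{proof}

\subsection{Averaging of the digits}

Let $r\ge1$ be an integer and $\nu$ a finitely supported symmetric probability measure on $M$. Take independent variables $(\eta_j)_{j\in r\ZZ}$ with law $\nu$. For finite $J\subset r\ZZ$ and for $I=[a,b]$, put
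\[
D(J):=\sum_{j\in J}t^j\eta_j,\qquad D_I:=D(r\ZZ\cap[a,b)).
\]

\begin{definition}\label{defsm}
The pair $(r,\nu)$ is an \emph{$\ep$-smoothing} if there is $C'$ such that, for all shapes $\sigma=(x,x',I)$, all $u,y\in M$ and all finite $J\subset r\ZZ$,
\begin{gather}
\big|\EE\ell_\sigma(u+y+D_I)-\EE\ell_\sigma(u+D_I)\big|\le\ep|I|+C'\big(|\pi y|+\Delta_I(y)\big),\label{S1}\\
\PP(D(J)=u)\le(2/3)^{\#J}.\label{S2}
\end{gather}
\end{definition}

\begin{proposition}\label{smooth}
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$, and let $\ep>0$. There is an $\ep$-smoothing with $(0,r)\in\Gamma_0$ and $\operatorname{supp}\nu\subset M_0:=M\cap\Gamma_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We construct the pair. Rosenblatt \cite{Ro} proved that a finitely generated solvable group of exponential growth contains a free semigroup on two generators. Let $g,g'\in\Gamma_0$ be such generators. The elements $gg'$ and $g'g$ also generate a free semigroup, and they have the same $\ZZ$-coordinate $k$. Since $M$ is abelian, $k\ne0$. Passing to inverses if necessary, we assume $k>0$. Their $M$-coordinates differ by some $v\in M_0$. Comparing words of equal length in these two elements shows that
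\begin{equation}\label{free}
\text{the sums }\sum_{j\in J}t^jv,\quad J\subset k\ZZ\text{ finite},\quad\text{are pairwise distinct.}
\end{equation}

Let $r$ be a multiple of $k[\Gamma:\Gamma_0]$, so that $(0,r)\in\Gamma_0$. Fix representatives for the finite group $M/M_0$. Write each $z\in M$ as $z=z'+z''$, with $z'\in M_0$ and $z''$ a representative. Let $W$ be the finite set of those $z$ with $|\pi z|\le C_1$ which are values of strings supported in $[0,r)$ with digits bounded by $C_1$. Let $\nu$ be the law of
\[
\omega v+\sum_{z\in W}\omega_z z',
\]
where $\omega$ and the $\omega_z$ are independent and uniform on $\{-K,\dots,K\}$. We will choose first $r$ and then $K\ge1$. The constant $C_2$ below may depend on $\Gamma_0$, but not on $r$ or $K$.

\textbf{Step 2:} We prove \eqref{S2}. Partition $\{-K,\dots,K\}$ into $K$ pairs of consecutive integers and one singleton. For each $j\in J$, condition on the variables $\omega_z$ in $\eta_j$ and on the class containing $\omega$. If $p$ of these classes are pairs, then $D(J)$ is conditionally uniform on $2^p$ points, by \eqref{free}. Therefore
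\[
\PP(D(J)=u)\le\EE2^{-p}=\Big(\frac{K+1}{2K+1}\Big)^{\#J}\le(2/3)^{\#J}.
\]

\textbf{Step 3:} We prove \eqref{S1}. Take the string $f$ given by Lemma \ref{normal} for $y$, and let
\[
J=\{j\in r\ZZ:\ a<j\le b-r\},\qquad\text{so that }\#J\le|I|/r.
\]
For $j\in J$, the restriction of $f$ to $[j,j+r)$ has value $t^jz_j$ with $z_j\in W$. The rest of $f$ lies within distance $r+s$ of $a$ or $b$, and has weight at most $C(r+s+|\pi y|)$. By \eqref{P1}, deleting it changes $\ell_\sigma$ by at most $C'(|\pi y|+\Delta_I(y))$. Deleting all the terms $t^jz_j''$ changes $\ell_\sigma$ by at most $C_2\#J$. It remains to treat the shift by $y':=\sum_{j\in J}t^jz_j'$.

For $j\in J$, increase the coefficient $\omega_{z_j}$ in $\eta_j$ by one, except on the event $E_j$ that it equals $K$, when we replace it by $-K$. The resulting sum $\tilde D_I$ has the same law as $D_I$, and
\[
y'+D_I=\tilde D_I+\sum_{j\in J}\mathbf 1_{E_j}\,t^j(2K+1)z_j'.
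\]
Since $\PP(E_j)=1/(2K+1)$, estimate \eqref{P1} gives
\[
\big|\EE\ell_\sigma(u+y'+D_I)-\EE\ell_\sigma(u+D_I)\big|\le\#J\,\max_{z\in W}\frac{|(2K+1)z'|_S+C}{2K+1}.
\]
By \eqref{sweep},
\[
|(2K+1)z'|_S\le C\big((2K+1)|\pi z'|+\Delta_0(z')+\log(2K+1)\big).
\]
The numbers $|\pi z'|$, $z\in W$, are bounded independently of $r$. So for each $r$ the above maximum is at most $C_2$ once $K$ is large. Taking $r\ge2C_2/\ep$ completes the proof.
\end{proof}

Fix a smoothing. By \eqref{P1}, changing one $\eta_j$ changes $\ell_\sigma(u+D_I)$ by at most $C'$. The vectors $\pi(t^j\eta_j)$ are independent, bounded and centered. The bounded differences inequality \cite{Mc} therefore gives, for $|I|\le L$, $\#J\le L$ and $\delta>0$,
\begin{gather}
\PP\big(|\ell_\sigma(u+D_I)-\EE\ell_\sigma(u+D_I)|>\delta L\big)\le2e^{-c'\delta^2L},\label{conc}\\
\PP\big(|\pi D(J)|>\delta L\big)\le C'e^{-c'\delta^2L},\qquad \EE|\pi D(J)|\le C'\sqrt{\#J}.\label{concpi}
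\end{gather}
These bounds are uniform in $u$ and $\sigma$.

\section{Proof of Theorem \ref{t1}}\label{sec4}

We construct $N$ and $N^\circ$ in Subsection \ref{s41}, treat general shapes in Subsection \ref{s42}, and return to the walk in Subsection \ref{s43}. Throughout, $0<\ep<1$.

\subsection{The cell problems}\label{s41}

By rounding coordinates, choose for each $\xi\in V^0$ a string supported at level $0$, of weight at most $C(1+|\xi|)$, whose value $z_0(\xi)$ satisfies $|\pi z_0(\xi)-\xi|\le C$. We take $z_0$ to be odd, and put $z_j(\xi)=t^jz_0(t^{-j}\xi)$. For an $\ep$-smoothing and a shape $\sigma$ with interval $I=[a,b]$, define the mean cost
\[
G_\sigma(\xi):=\EE\ell_\sigma(z_a(\xi)+D_I).
\]
Since $\Delta_I(z_a(\pi z))\le C\Delta_I(z)$, property \eqref{S1} implies
\begin{equation}\label{mean}
\big|\EE\ell_\sigma(z+D_I)-G_\sigma(\pi z)\big|\le\ep|I|+C'\Delta_I(z)\qquad(z\in M).
\end{equation}

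We say that $\sigma$ is \emph{glued} from $\sigma_1,\dots,\sigma_k$ if it is built from $\sigma_1$ by adding the other shapes one at a time in one of two ways. We may append a shape that starts at the current final level, or insert a loop whose starting level lies in the current interval. The interval $I$ of $\sigma$ is the union of the intervals $I_i$. Performing the same operations on paths gives
\begin{equation}\label{glue}
\ell_\sigma(u_1+\dots+u_k)\le\sum_i\ell_{\sigma_i}(u_i)+Ck.
\end{equation}

\begin{lemma}\label{G}
For a fixed $\ep$-smoothing the following estimates hold.

{\rm(i)} $|G_\sigma(\xi)-G_{\tilde\sigma}(\tilde\xi)|\le C'\big(\dist(\sigma,\tilde\sigma)+|\xi-\tilde\xi|+\log(2+|\xi|)\big)$.

{\rm(ii)} For each $\delta>0$ there is $C'_\delta$ such that $|G_{\sigma+j}(\xi)-G_\sigma(\xi)|\le\delta|\xi|+C'_\delta$ for all translates $\sigma+j$, $j\in\ZZ$.

{\rm(iii)} If $\sigma$ is glued from $\sigma_1,\dots,\sigma_k$ and $P=\sum_i(|I_i|+|\zeta_i|)$, then
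\[
G_\sigma\Big(\sum_i\zeta_i\Big)\le\sum_iG_{\sigma_i}(\zeta_i)+\ep|I|+C'(k+\sqrt P).
\]

{\rm(iv)} If $\tilde G$ is the mean cost of an $\tilde\ep$-smoothing, then
\[
|G_\sigma(\xi)-\tilde G_\sigma(\xi)|\le(\ep+\tilde\ep)|I|+C'(1+\sqrt{|I|}),
\]
with $C'$ depending on both smoothings.
\end{lemma}

\begin{proof}
(i) Use \eqref{P2} to replace both shapes by a single shape whose interval is the convex hull of $I\cup\tilde I$. The sums $D_I$ and $D_{\tilde I}$ differ in at most $\dist(\sigma,\tilde\sigma)$ terms, each costing at most $C'$ by \eqref{P1}. Apply \eqref{local} to $z_a(\xi)-z_{\tilde a}(\tilde\xi)$.

(ii) For $i\in r\ZZ$ we have $G_{\sigma+i}(t^i\xi)=G_\sigma(\xi)$. Since $t$ is orthogonal on $V^0$, the set of $i\in r\ZZ$ for which $t^i|_{V^0}$ lies in a given neighborhood of the identity has bounded gaps. Choose such an $i$ near $j$ and use (i).

(iii) Use independent noises for the $k$ shapes. Each level in $r\ZZ\cap[a,b)$ occurs in at least one of them. Selecting one occurrence of each level writes their sum as $D_I+y$. Here $y$ is independent of $D_I$ and is a sum of at most $P$ independent terms of the form $t^j\eta$, $j\in I$. Put
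\[
y^*=y+\sum_iz_{a_i}(\zeta_i)-z_a\Big(\sum_i\zeta_i\Big).
\]
Both $\EE|\pi y^*|$ and $\Delta_I(y^*)$ are at most $C'(k+\sqrt P)$. Take expectations in \eqref{glue}, and apply \eqref{S1} conditionally on $y^*$.

(iv) Let $D_I$ and $\tilde D_I$ be independent noises for the two smoothings. Compare each mean cost with $\EE\ell_\sigma(z_a(\xi)+D_I+\tilde D_I)$, using \eqref{S1} conditionally on the other noise, and then \eqref{concpi}.
\end{proof}

\begin{proposition}\label{cell}
There are a norm $N$ and a continuous sublinear function $N^\circ$, with $N^\circ(h,\xi)\ge c(h+|\xi|)$, such that the following holds. Write $N_\sigma(\xi)=N(x'-x,\xi)$ for a crossing and $N_\sigma(\xi)=N^\circ(|I|,\xi)$ for a loop. For every $\ep$-smoothing and every crossing or loop $\sigma$,
\begin{equation}\label{celleq}
|G_\sigma(\xi)-N_\sigma(\xi)|\le2\ep(|I|+|\xi|)+C'.
\end{equation}
Moreover, $N(0,\xi)=N^\circ(0,\xi)$.
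\end{proposition}

\begin{proof}
\textbf{Step 1:} We construct the limits. Fix $(h,\xi)$. For real $L>0$, let $\sigma_L$ be the crossing from $0$ to $\lfloor Lh\rfloor$. In the loop case, where $h\ge0$, let $\sigma_L=(0,0,[0,\lfloor Lh\rfloor])$ instead. Put $g(L)=G_{\sigma_L}(L\xi)$. Let $g^+$ and $g^-$ be the upper and lower limits of $g(L)/L$, which are finite by Lemma \ref{G}(i).

For $\tilde L>L$ put $k=\lfloor\tilde L/L\rfloor$. The translates $\sigma_L+i\lfloor Lh\rfloor$, $0\le i<k$, glue to a shape at distance $O(k+L)$ from $\sigma_{\tilde L}$. Apply Lemma \ref{G}(i)--(iii), divide by $\tilde L$, and let $\tilde L\to\infty$. This gives
\[
g^+\le\frac{g(L)+C'_\delta}{L}+\delta|\xi|+\ep|h|.
\]
Hence $g^+\le g^-+\ep|h|$. For a second smoothing, Lemma \ref{G}(iv) gives $|g^\pm-\tilde g^\pm|\le(\ep+\tilde\ep)|h|$. As $\tilde\ep\to0$, the numbers $\tilde g^\pm$ therefore converge to a common limit that does not depend on the smoothings chosen. Call it $N(h,\xi)$ for crossings and $N^\circ(h,\xi)$ for loops. For every $\ep$-smoothing,
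\begin{equation}\label{lim}
\limsup_{L\to\infty}\big|g(L)/L-N(h,\xi)\big|\le\ep|h|,
\end{equation}
and the same holds for loops with $N^\circ$ in place of $N$.

\textbf{Step 2:} We verify their properties. Positive homogeneity and the identity at $h=0$ follow from the definition. By \eqref{P3} and Jensen's inequality, both functions are at least $c(|h|+|\xi|)$. By Lemma \ref{G}(i) and \eqref{lim}, their values at $(h,\xi)$ and $(\tilde h,\tilde\xi)$ differ by at most
\[
C'(|h-\tilde h|+|\xi-\tilde\xi|)+\ep(|h|+|\tilde h|).
\]
Since $\ep$ is arbitrary, they are continuous.

Gluing two loops on adjacent intervals proves that $N^\circ$ is subadditive. For $N$, append alternately crossings of signed heights $\lfloor Lh_1/k\rfloor$ and $\lfloor Lh_2/k\rfloor$, using $k$ of each, with vectors $L\zeta_1/k$ and $L\zeta_2/k$. The result is at distance $O(k+L/k)$ from the crossing of height $\lfloor L(h_1+h_2)\rfloor$. Apply Lemma \ref{G} and \eqref{lim}, and let $L\to\infty$, $k\to\infty$ and $\ep\to0$ in this order. We obtain
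\[
N(h_1+h_2,\zeta_1+\zeta_2)\le N(h_1,\zeta_1)+N(h_2,\zeta_2).
\]
Reversing a path negates its load. Since $\nu$ is symmetric and $z_a$ is odd, Lemma \ref{G}(ii) shows that $N$ is even. Thus $N$ is a norm.

\textbf{Step 3:} We prove uniformity. Changing the starting level of a loop within $I$ changes $\ell_\sigma$, and hence $G_\sigma$, by at most $C$: permute the steps cyclically and add short vertical moves. By Lemma \ref{G}(ii), we may therefore translate to the shapes of Step 1, at an error $\delta|\xi|+C'_\delta$. Along any sequence with $L=|I|+|\xi|\to\infty$, the data divided by $L$ converge on a subsequence. On that subsequence, Lemma \ref{G}(i), continuity and \eqref{lim} give $\limsup|G_\sigma(\xi)-N_\sigma(\xi)|/L\le\ep$. For bounded $L$ the difference is bounded. This proves \eqref{celleq}.
\end{proof}

It follows that the minimum in \eqref{F} is attained, and that $F$ is continuous, positively homogeneous and comparable to $\rho+|\xi|$.

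\subsection{General shapes}\label{s42}

\begin{proposition}\label{shape}
Fix an $\ep$-smoothing. For all sufficiently large $L$, every shape $\sigma=(0,m,I)$, and every $z\in M$ with $|I|+|\pi z|\le L$ and $\Delta_I(z)\le\sqrt L$,
\[
\PP\big(|\ell_\sigma(z+D_I)-F(|I|,m,\pi z)|>C\ep L\big)\le e^{-c'L}.
\]
\end{proposition}

\begin{proof}
Let $I=[a,b]$, $m_1=\min(0,m)$ and $m_3=\max(0,m)$. The shape $\sigma$ is glued from the crossing $\sigma_2=(0,m,[m_1,m_3])$ and the loops
\[
\sigma_1=(m_1,m_1,[a,m_1]),\qquad\sigma_3=(m_3,m_3,[m_3,b]).
\]
Denote their intervals by $I_i$. Sublinearity of $N^\circ$ gives
\begin{equation}\label{three}
F(|I|,m,\pi z)=\min\Big\{\sum_{i=1}^3N_{\sigma_i}(\zeta_i):\ \zeta_1+\zeta_2+\zeta_3=\pi z\Big\},
\end{equation}
and the minimizers satisfy $|\zeta_i|\le CL$. The upper bound on $\ell_\sigma(z+D_I)$ now follows from Lemma \ref{G}(iii), \eqref{celleq}, \eqref{mean} and \eqref{conc}. We prove the lower bound in three steps.

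\textbf{Step 1:} We define a good event. Take a string attaining $\Delta_I(z)$, and split it into its parts below $m_1$, in $[m_1,m_3]$, and above $m_3$. This writes $z=z^1+z^2+z^3$ with $\Delta_{I_i}(z^i)\le\sqrt L$. Put $u^i=z^i+D_{I_i}$, so that $u:=z+D_I=u^1+u^2+u^3$.

For $i=1,3$, let $\mathcal Y_i$ be the set of values of strings supported at the single level $m_i$ and of weight at most $e^{2\sqrt L}$. Let $\mathcal Y_2=\mathcal Y_1+\mathcal Y_3$. These sets have at most $e^{C\sqrt L}$ elements. By \eqref{conc}, \eqref{concpi} and a union bound, with probability at least $1-e^{-c'L}$,
\[
|\pi D_{I_i}|\le\ep L,\qquad\ell_{\sigma_i}(u^i+y)\ge\EE\ell_{\sigma_i}(u^i+y)-\ep L\qquad(i=1,2,3,\ y\in\mathcal Y_i).
\]
We work on this event. Then \eqref{sweep} gives $\ell_\sigma(u)\le CL$. Also, \eqref{mean} and \eqref{celleq} give
\begin{equation}\label{good}
\ell_{\sigma_i}(u^i+y)\ge N_{\sigma_i}\big(\pi(z^i+y)\big)-2\ep|\pi(z^i+y)|-C\ep L\qquad(y\in\mathcal Y_i).
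\end{equation}

\textbf{Step 2:} We cut a path attaining $\ell_\sigma(u)$. Let $h_S$ be the largest level change of a generator. Since the path has length at most $CL$, we can choose integers
\[
k_1\in[m_1-2\ep L,m_1-\ep L],\qquad k_3\in[m_3+\ep L,m_3+2\ep L]
\]
such that the path is within $h_S$ of $\{k_1,k_3\}$ at most $C/\ep$ times. Put a step in class $1$, $2$ or $3$ according as it starts below $k_1$, in $[k_1,k_3]$, or above $k_3$. Let $v^i$ be the total contribution of class $i$ to the load. Thus $v^1+v^2+v^3=u$ and $|\pi v^i|\le CL$.

Keep the steps of each class in their original order. For large $L$, the first and last steps of the path are in class $2$. At each interruption within a class, the path leaves and resumes within $h_S$ of the same cutting level. So vertical moves of total length $C/\ep$ repair all the interruptions. Class $2$ becomes a path from $0$ to $m$. Class $1$, which may be empty, becomes a closed path based at $k_1$. Join it to $m_1$ by two vertical moves. The result covers $[a,m_1]$: either the lowest level of the original path starts a step of class $1$, or $k_1\le a$. Class $3$ is treated in the same way. We conclude that
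\begin{equation}\label{cut}
\sum_{i=1}^3\ell_{\sigma_i}(v^i)\le\ell_\sigma(u)+C\ep L.
\end{equation}

\textbf{Step 3:} We compare $v^i$ with $u^i$. Consider the identity
\[
v^1-u^1=(u^2+u^3)-(v^2+v^3).
\]
For large $L$, its sides are values of strings supported in $(-\infty,m_1+C']$ and $[k_1,\infty)$, respectively, each of weight at most $2e^{\sqrt L}$. Lemma \ref{overlap} gives $\Delta_{m_1}(v^1-u^1)\le3\ep L$. Likewise, $\Delta_{m_3}(v^3-u^3)\le3\ep L$. Set
\[
y^i=z_{m_i}\big(\pi(v^i-u^i)\big)\quad(i=1,3),\qquad y^2=-y^1-y^3 .
\]
Then $y^i\in\mathcal Y_i$. For $i=1,3$, the error $v^i-u^i-y^i$ has $\pi$-image of norm at most $C$, and its $\Delta_{m_i}$ is at most $4\ep L$. The error for $i=2$ is minus the sum of the other two. By \eqref{local}, we may replace each $v^i$ in \eqref{cut} by $u^i+y^i$ at a cost $C\ep L$.

Finally, $|\pi(z^i+y^i)|\le|\pi v^i|+\ep L+C\le CL$, and the three vectors $\pi(z^i+y^i)$ sum to $\pi z$. Combining \eqref{cut}, \eqref{good} and \eqref{three} gives $\ell_\sigma(u)\ge F(|I|,m,\pi z)-C\ep L$.
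\end{proof}

The next lemma will show that a geodesic has to approach the extreme levels of the walk.

\begin{lemma}\label{cover}
Fix a smoothing and $K\ge1$. Let $L$ be large, $z\in M$, $p\in\ZZ$, and $J\subset r\ZZ$ with $\#J\le L$. The probability that $z+D(J)$ is the load of some path of length at most $KL$ staying in $(-\infty,p]$ is at most
\[
L^{C'}(2/3)^{\#(J\cap[p,\infty))}.
\]
The same holds with the two half-lines interchanged.
\end{lemma}

\begin{proof}
Condition on the $\eta_j$ with $j<p$. Suppose that two values of $D(J\cap[p,\infty))$ both lead to the stated event. Their difference is the value of a string of weight at most $2KL$ supported in $(-\infty,p]$. It is also the value of a string of weight at most $C'L$ supported in $[p-C',\infty)$. By Lemma \ref{overlap}, there are at most $L^{C'}$ such differences. Now use \eqref{S2}. The other case is symmetric.
\end{proof}

\subsection{Transfer to the random walk}\label{s43}

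\textbf{Step 1:} We extract a smoothing from $\mu$. Let $q$ be the period of the walk. By irreducibility, sending $g$ to $n\bmod q$ whenever $\mu^{*n}(g)>0$ defines a homomorphism. Let $\Gamma_0$ be its kernel. Each element of $\Gamma_0$ has positive $\mu^{*n}$-mass for all large multiples $n$ of $q$. Take the $\ep$-smoothing of Proposition \ref{smooth}, and choose $n_0$ such that $\mu^{*n_0}$ charges $(0,\pm r)$ and every point of $\operatorname{supp}\nu$. Then
\[
\mu^{*n_0}=\vartheta\nu+(1-\vartheta)\tilde\mu
\]
for some $\vartheta\in(0,1)$ and some probability measure $\tilde\mu$.

We realize the walk $Y_i=X_{in_0}$ by tossing an independent $\vartheta$-coin at each step. The increment is sampled from $\nu$ on success and from $\tilde\mu$ otherwise. The heights $h_i=H_{in_0}$ depend only on the coins and the $\tilde\mu$-increments. Say that $j\in r\ZZ$ is \emph{marked} at time $i$ if $h_{i-1}=j$ and the $i$th toss is a success.

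Put $k=\lfloor n/n_0\rfloor$ and write
\[
Y_k=(U,m),\qquad I=[a,b]=\Big[\min_{0\le i\le k}h_i,\max_{0\le i\le k}h_i\Big],\qquad\sigma=(0,m,I).
\]
Let $J$ be the set of levels in $r\ZZ\cap[a,b)$ that have been marked by time $k$, and let $J'$ be the set of remaining levels there. In Subsection \ref{app1} we prove that, for each $\delta>0$ and all large $L$,
\begin{equation}\label{mark}
\PP\big(|I|\le2L,\ \#J'>\delta L\big)\le e^{-c'_\delta L},
\end{equation}
uniformly in $k$. We will take $\delta$ small, depending on $\ep$ and the smoothing.

\textbf{Step 2:} We estimate $\ell_\sigma(U)$. Condition on the coins, the $\tilde\mu$-increments, and all $\nu$-increments except those used at the first marking of a level in $J$. Then
\[
U=z+D(J),
\]
where $z,\sigma,J$ are fixed and the $\eta_j$, $j\in J$, are independent with law $\nu$. The element $z$ is the value of a string of weight at most $C'k\le C'L^3$, supported within distance $C'$ of $I$. Hence $\Delta_I(z)\le\sqrt L$ for large $L$.

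We are interested in the event $|I|+|\pi U|\le2L$. By \eqref{mark} and \eqref{concpi}, at an exponentially small cost we may restrict the conditioning to
\[
|I|\le2L,\qquad\#J'\le\delta L,\qquad|\pi z|\le3L.
\]
Sample fresh $\eta_j$ for $j\in J'$. By \eqref{P1},
\[
|\ell_\sigma(U)-\ell_\sigma(z+D_I)|\le C'\delta L.
\]
By \eqref{concpi}, $|\pi U-\pi z|\le\delta L$ outside an event of exponentially small probability. Apply Proposition \ref{shape} with $5L$ in place of $L$. Since $F$ is homogeneous and uniformly continuous on bounded sets, for small enough $\delta$ we obtain
\begin{equation}\label{lU}
|\ell_\sigma(U)-F(|I|,m,\pi U)|\le C\ep L
\end{equation}
with conditional probability at least $1-e^{-c'L}$.

\textbf{Step 3:} We remove the covering constraint. On the event \eqref{lU} we have $|Y_k|_S\le\ell_\sigma(U)\le CL$. A geodesic word for $Y_k$ is a path from $0$ to $m$ with load $U$. Let $p=\lceil b-\ep L\rceil$. If $p\le0$, this path reaches $[p,\infty)$ trivially. If $p>0$ and $\delta\le\ep/(4r)$, then $J\cap[p,b)$ has at least $\ep L/(2r)$ elements for large $L$. By Lemma \ref{cover}, the path reaches $[p,\infty)$ outside an event of exponentially small probability. In the same way it reaches $(-\infty,a+\ep L]$. Two vertical detours make it cover $I$, so
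\[
|Y_k|_S\le\ell_\sigma(U)\le|Y_k|_S+C\ep L.
\]

The differences $|X_n|_S-|Y_k|_S$ and $(R_n,H_n,\xi_n)-(|I|,m,\pi U)$ are bounded by $C'$. Using uniform continuity of $F$ once more, we get \eqref{main} with $C\ep$ in place of $\ep$. Since $C$ does not depend on $\ep$, this proves \eqref{main}.

For the last assertion, divide $[0,n]$ into blocks of length $\lfloor n^{2/3}\rfloor$. By the central limit theorem, the height increment over each block exceeds $n^{1/3}$ with probability bounded away from zero. Hence $\PP(R_n\le n^{1/3})\le e^{-c'n^{1/3}}$ for large $n$. Sum \eqref{main} over $n$ and over integers $L\ge n^{1/3}$. By the Borel--Cantelli lemma, almost surely for all large $n$,
\[
\big||X_n|_S-F(R_n,H_n,\xi_n)\big|\le\ep\lceil R_n+|\xi_n|\rceil.
\]
As $F(\rho,h,\xi)\ge c(\rho+|\xi|)$, Theorem \ref{t1} follows. \hfill$\Box$

\section{Proof of Theorem \ref{t2}}\label{sec5}

In this section all constants may depend on $\mu$.

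\subsection{The slow variable}

Let $\hat Z_n$ be the linear interpolation of $k/n\mapsto Z_k$, and let $(\mathcal F_n)$ be the filtration of the walk.

\begin{lemma}\label{slow}
The matrix $\Sigma$ is positive definite. The processes $\hat Z_n/\sqrt n$ converge in law to $\Sigma^{1/2}B$. For $a_n$ as in Theorem \ref{t2}, $\hat Z_n/a_n$ satisfies the LDP in the uniform topology with speed $a_n^2/n$ and good rate function $\mathcal I$.
\end{lemma}

\begin{proof}
By \eqref{PE}, $\mathcal M_n=Z_n+T^{H_n}w-w$ is a martingale with bounded increments. The conditional covariance of $\mathcal M_{n+1}-\mathcal M_n$ is $\Sigma(H_n)$, and $\mathcal M_n-Z_n$ is bounded. The maximal Azuma--Hoeffding inequality gives
\begin{equation}\label{azuma}
\PP\Big(\max_{i\le k}|Z_{n+i}-Z_n|\ge x\Big)\le Ce^{-cx^2/k}.
\end{equation}

Suppose that $\langle\theta,\Sigma\theta\rangle=0$. The function $j\mapsto\langle\theta,\Sigma(j)\theta\rangle$ is nonnegative, almost periodic and of mean zero, so it vanishes. Thus $\langle\theta,\mathcal M_n\rangle=0$ for all $n$, and $\langle\theta,Z(\cdot)\rangle$ is bounded on $\Gamma$ by irreducibility. Since $Z(\Gamma)=\ZZ\times\pi(M)$ is a subgroup spanning $\RR\times V^0$, we get $\theta=0$.

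We have a finite expansion $\Sigma(j)-\Sigma=\sum_{\lambda}\lambda^jK_\lambda$, with $|\lambda|=1$ and $\lambda\ne1$. By \eqref{phi}, the real matrix function
\[
\Psi(j)=\sum_\lambda\frac{\lambda^jK_\lambda}{1-\EE\lambda^{H_1}}
\]
is bounded. It solves a second Poisson equation, $\Psi(j)-\EE\Psi(j+H_1)=\Sigma(j)-\Sigma$. Put
\[
Q_n=\langle\theta,\mathcal M_n\rangle+\tfrac12\langle\theta,\Psi(H_n)\theta\rangle.
\]
For $|\theta|\le1$, Taylor's formula gives
\[
\log\EE[e^{Q_{n+1}-Q_n}\mid\mathcal F_n]=\tfrac12\langle\theta,\Sigma\theta\rangle+O(|\theta|^3),
\]
with a deterministic bound on the error. Iterating, we obtain
\begin{equation}\label{mgf}
\log\EE\big[e^{\langle\theta,Z_{n+k}-Z_n\rangle}\mid\mathcal F_n\big]=\frac k2\langle\theta,\Sigma\theta\rangle+O(|\theta|+k|\theta|^3).
\end{equation}

Apply \eqref{mgf} on finitely many consecutive time intervals. With $\theta$ of order $n^{-1/2}$, it gives convergence of the finite-dimensional distributions. With $\theta$ of order $a_n/n$, it gives the finite-dimensional LDP with the Gaussian rate, by the G\"artner--Ellis theorem. Estimate \eqref{azuma}, applied on time blocks of length $\delta n$, controls the modulus of continuity. It yields tightness in the first case and exponential tightness in the second. The Dawson--G\"artner theorem and the inverse contraction principle \cite[Chapter 4]{DZ} then give the LDP in the uniform topology. Its rate is the supremum of the finite-dimensional Gaussian rates, which is $\mathcal I$.
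\end{proof}

\subsection{The variational problem}

\begin{lemma}\label{var}
For every $\gamma$ and $s\in[0,1]$, we have $\Phi(\gamma)(s)\le\kappa\sqrt{2\mathcal I(\gamma)}$. For each $x\ge0$ there is a path with $\Phi(\gamma)(s)=sx$ for all $s$ and $\mathcal I(\gamma)=x^2/(2\kappa^2)$.
\end{lemma}

\begin{proof}
First let $\gamma$ be polygonal, with increments $(h_i,\zeta_i)$. Fix an $\ep$-smoothing. Append crossings of signed heights $\lfloor Lh_i\rfloor$, starting at $0$, to obtain a shape $\sigma$. By Lemma \ref{G}(iii) and \eqref{celleq},
\[
G_\sigma\Big(L\sum_i\zeta_i\Big)\le L\sum_iN(h_i,\zeta_i)+O(\ep L)+o(L).
\]
By Proposition \ref{shape} and $\ell_\sigma\ge0$, the left side is at least $L\Phi(\gamma)(1)-O(\ep L)-o(L)$. The constants in $O(\ep L)$ do not depend on the smoothing. Hence $\Phi(\gamma)(1)\le\sum_iN(h_i,\zeta_i)$. Polygonal approximation now gives, for absolutely continuous $\gamma$,
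\[
\Phi(\gamma)(s)\le\int_0^sN(\dot\gamma_\tau)d\tau\le\kappa\int_0^1|\Sigma^{-1/2}\dot\gamma_\tau|d\tau\le\kappa\sqrt{2\mathcal I(\gamma)}.
\]
Since $N$ is a norm and $N^\circ(0,\cdot)=N(0,\cdot)$, we have $F(|h|,h,\xi)=N(h,\xi)$. For the second assertion, take $\gamma_s=sx\Sigma^{1/2}v/\kappa$, where $v$ attains the maximum defining $\kappa$.
\end{proof}

\subsection{Completion of the proof}

Let $a_n$ be either $\sqrt n$ or a sequence as in (ii), and fix $K\ge1$ and $\ep>0$. Apply \eqref{main} with $L=Ka_n$ and tolerance $\ep/(2K)$ at every time $k\le n$. Use \eqref{azuma} to bound the probability that $\max_{k\le n}(R_k+|\xi_k|)>Ka_n$, and uniform continuity of $F$ between grid points. For large $n$ we obtain
\begin{equation}\label{equiv}
\PP\big(\|\Lambda_n/a_n-\Phi(\hat Z_n/a_n)\|_\infty>\ep\big)\le Ce^{-cK^2a_n^2/n}+ne^{-c'a_n}.
\end{equation}
Here $C,c$ do not depend on $K$, while $c'$ may.

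\textbf{Proof of (i).} Take $a_n=\sqrt n$ in \eqref{equiv}, and let $n\to\infty$ and then $K\to\infty$. Since $\Phi$ is continuous, Lemma \ref{slow} gives the convergence in law. By \eqref{sweep},
\[
|X_n|_S\le C\big(R_n+|\xi_n|+\log(2+n)\big).
\]
Together with \eqref{azuma}, this gives uniform integrability of all powers of $|X_n|_S/\sqrt n$.

\textbf{Proof of (ii).} Both $a_n^2/n$ and $\log n$ are $o(a_n)$. Since $K$ is arbitrary, \eqref{equiv} shows that $\Lambda_n/a_n$ and $\Phi(\hat Z_n/a_n)$ are exponentially equivalent at speed $a_n^2/n$. Lemma \ref{slow} and the contraction principle give the LDP with rate $\mathcal J$. A second contraction, together with Lemma \ref{var}, gives the two scalar statements.

\textbf{Proof of (iii).} Let $a_n=\sqrt{2n\log\log n}$. By (ii), for each $x>0$,
\[
\PP\Big(\max_{k\le n}|X_k|_S>x\kappa a_n\Big)=(\log n)^{-x^2+o(1)},\qquad
\PP(|X_n|_S>x\kappa a_n)=(\log n)^{-x^2+o(1)}.
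\]
Put $n_i=\lfloor K^i\rfloor$ with $K>1$. For $x>1$ the first probabilities are summable along $(n_i)$. Letting $x,K\downarrow1$ gives the upper bound.

The increments $X_{n_{i-1}}^{-1}X_{n_i}$ are independent. For $x<1$, the second estimate and the second Borel--Cantelli lemma show that their lengths exceed $x\kappa a_{n_i-n_{i-1}}$ infinitely often. By the triangle inequality and the upper bound,
\[
\limsup_{n\to\infty}\frac{|X_n|_S}{a_n}\ge\kappa\big(x\sqrt{1-1/K}-1/\sqrt K\big)\qquad\text{a.s.}
\]
Let $x\uparrow1$ and $K\to\infty$. \hfill$\Box$

\bigskip
\noindent\textbf{Conclusions and Future Work:}
Under $(\mathbf{A1})$--$(\mathbf{A3})$, the diffusive and moderate behavior of the word length depends on the generating set only through $N$ and $N^\circ$, and on the walk only through $\Sigma$. Our results do not cover all polycyclic groups. Jordan blocks on the unit circle create polynomially distorted directions, which would add further slow variables. For $M\rtimes\ZZ^k$ with $k\ge2$, a geodesic need not pass near the sites where the walk deposited its digits, so \eqref{P1} has no direct analogue. We do not know whether $\EE|X_n|_S/\sqrt n$ converges for every generating set in those cases.

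\section{Appendix}

\subsection{Proof of (\ref{mark})}\label{app1}

The walk $(h_i)$ is centered, has bounded steps, and can move by $\pm r$. It is therefore recurrent on a subgroup of $\ZZ$ containing $r\ZZ$. From any point of that subgroup, each level in $r\ZZ$ is eventually marked, almost surely.

For $j\ge0$ let $\tau_j=\min\{i:h_i\ge j\}$. Given a positive multiple $Q$ of $r$, call a level $j\in r\ZZ$, $j\geq 0$, \emph{missed} if it is not marked at any time in $(\tau_j,\tau_{j+Q}]$. The overshoot $h_{\tau_j}-j$ takes finitely many values. By the strong Markov property and translation invariance, we can fix $Q$ so large that, for every such $j$, the conditional probability of being missed, given the history up to $\tau_j$, is at most $\delta/11$.

Whether $j$ is missed is known at time $\tau_{j+Q}$. Apply the Azuma--Hoeffding inequality separately in each residue class modulo $Q$. For large $L$, outside an event of probability $e^{-c'_\delta L}$, at most $5\delta L/11$ levels in $[0,2L]$ are missed. The reflected argument applies to $[-2L,0]$.

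If $0\le j\le b-Q$, then $\tau_{j+Q}\le k$. So such a level, if not missed, has been marked by time $k$. The same holds for $a+Q\le j\le0$. On the event $|I|\le2L$, outside the two exceptional events,
\[
\#J'\le10\delta L/11+2Q\le\delta L
\]
for large $L$. This proves \eqref{mark}. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

When $V^0=0$, formula \eqref{F} reads $F=c_1|h|+c_2(\rho-|h|)$. The general assertions follow from Theorem \ref{t2} and the identity $\EE\max_{[0,1]}B=\EE|B_1|=\sqrt{2/\pi}$.

For $\BS(1,2)$ we have $M=\ZZ[1/2]$, $t=2$ and $S=\{(\pm1,0),(0,\pm1)\}$. Let $\operatorname{wt}(u)$ be the least number of terms $\pm2^j$ with sum $u$. We use two classical facts. The minimum is attained by the non-adjacent form, the signed binary expansion with no two consecutive nonzero digits \cite{Rei}. The average of $\operatorname{wt}$ over $\{0,\dots,2^m-1\}$ is $m/3+o(m)$ \cite{MO}.

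If $u\in2^{-s}\ZZ$ and $|u|\le2^{m+s}$, its non-adjacent form is supported in $[-s,m+s+1]$. Count vertical steps and digit steps separately. With $I=[0,m]$, this gives
\[
\ell_{(0,m,I)}(u)=m+\operatorname{wt}(u)+O(1+s),\qquad
\ell_{(0,0,I)}(u)=2m+\operatorname{wt}(u)+O(1+s).
\]
Fix an $\ep$-smoothing, and let $z$ be uniform on $\{0,\dots,2^m-1\}$ and independent of $D_I$. The formulas apply to $u=z+D_I$ with $s\le C'$. The residue of $z+\lfloor D_I\rfloor$ modulo $2^m$ is again uniform, and it differs from $u$ by a number with $\operatorname{wt}\le C'$. The two mean lengths are therefore $4m/3+o(m)$ and $7m/3+o(m)$.

Since $\Delta_I(z)\le\log(2+m)$, estimates \eqref{mean} and \eqref{celleq} give $|c_1-4/3|\le3\ep$ and $|c_2-7/3|\le3\ep$. Let $\ep\to0$. Finally, simple random walk has $\Sigma=1/2$, so $\kappa^2=8/9$, and the three numerical statements follow. \hfill$\Box$

\end{document}
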